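\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cha}{\check{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm{P}}

\begin{document}

\title[Rational solutions of Painlev\'e systems of affine type]{Affine Miura opers, B\"acklund transformations, and rational solutions of Painlev\'e systems}
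\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Painlev\'e equation has a rational solution exactly when its parameter is an integer. This equation is the simplest similarity reduction of a modified Drinfeld--Sokolov hierarchy. There is such a reduction for every affine Lie algebra and every choice of finitely many higher flows, but rational solutions have been studied almost exclusively in type $A$. In this paper, we classify them for all twisted and untwisted affine types. A rational solution exists if and only if the affine Weyl group moves the parameter into the part of the Cartan subalgebra that commutes with the chosen flows. The solution is then unique, and it is a B\"acklund transform of a solution $c/x$. No condition at infinity is imposed, except for certain reductions of type $A_r^{(1)}$ involving the flow of degree two; for these, we classify the rational solutions that vanish at infinity.
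\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The general solution of a Painlev\'e equation is highly transcendental, but for special values of the parameters there are rational solutions. The basic example is the second Painlev\'e equation
\begin{equation}\label{PII}
v''=2v^3+xv-a.
\end{equation}
By work going back to Yablonskii and Vorob'ev \cite{Y,Vo}, it has a rational solution if and only if $a\in\Z$. This solution is unique and is obtained from $v=0$ by B\"acklund transformations.

Equation \eqref{PII} describes the self-similar solutions of the modified KdV equation. Drinfeld and Sokolov \cite{DS} attached a modified KdV hierarchy to every affine Lie algebra $\ghat$. Its unknown $u$ takes values in a Cartan subalgebra $\fh$, and its flows are labeled by the elements of positive degree in the principal Heisenberg subalgebra. If $T$ is a finite sum of such elements of degree at least two, then the corresponding similarity reduction is a system of ordinary differential equations
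\begin{equation}\label{introP}
xu+R_0(u,u',u'',\dots)=a,\qquad a\in\fh,
\end{equation}
where $R_0$ is a differential polynomial depending linearly on $T$. We call it the \emph{Painlev\'e system} $\PP(T,a)$. In type $A_1^{(1)}$, one obtains the second Painlev\'e hierarchy. In type $A_r^{(1)}$ with $T$ of degree two, one obtains the systems of Noumi and Yamada \cite{NY1}, which include the fourth and fifth Painlev\'e equations. For arbitrary $\ghat$, these reductions and the action of the affine Weyl group $W$ on them were studied by Liu, Wu, and Zhang \cite{LWZ}.

One would like to know for which $a$ the system \eqref{introP} has a rational solution, and to find all such solutions. For the second Painlev\'e hierarchy, see \cite{A,GLS,CM}, and for the first equation of type $A_2^{(2)}$, see \cite{H}. The Noumi--Yamada systems were first treated one rank at a time (see for example \cite{Ma}). More recently, G\'omez-Ullate, Grandati, and Milson \cite{GGM} classified the rational solutions for all $A_{2n}^{(1)}$. Their method uses chains of Darboux transformations of a Schr\"odinger operator, and so it is tied to the flow of degree two. To our knowledge, no classification was known for the higher flows in general rank, or for the exceptional algebras.

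In this paper, we solve this problem by an argument that is uniform in $\ghat$ and $T$. Let $\fh^T$ be the centralizer of $T$ in $\fh$. We show that $\PP(T,a)$ has a rational solution if and only if
\begin{equation}\label{criterion}
a\in W\cdot\fh^T,
\end{equation}
where the dot denotes the shifted action of $W$. The solution is unique, and it is a B\"acklund transform of $c/x$ for some $c\in\fh^T$ (Theorem~\ref{main}). If $T$ is regular, which is automatic for $T\ne0$ in types $E_8^{(1)}$, $F_4^{(1)}$, and $G_2^{(1)}$, then the rational solutions form a single free $W$-orbit (Corollary~\ref{regcor}). They are encoded by polynomials that satisfy Wronskian relations and generalize those of Yablonskii and Vorob'ev (Proposition~\ref{wronskian}). If $T$ is not regular, the admissible parameters form families of positive dimension.

There is one proviso. Suppose that $\ghat$ has type $A_r^{(1)}$, that $T$ has a nonzero component of degree two, and that the sum of its other components is not regular. Then there may also be rational solutions of linear growth, such as the generalized Hermite solutions of the fourth Painlev\'e equation. We do not classify these. In this case, \eqref{criterion} is the criterion for a rational solution that vanishes at infinity.

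The proof has three steps. We first show that $u\,dx$ has only simple poles on $\mathbb{P}^1$ (Theorem~\ref{simple}). When $T$ is not regular, this does not follow by comparing the leading terms in \eqref{introP}, and we use the spectral curve of the Lax operator instead. Next, we find the possible residues away from $x=0$ and a quadratic relation among all of the residues. These show that if $a$ lies in the fundamental alcove, then the only candidate is $a/x$ (Proposition~\ref{dominant}). Finally, we decide when $a/x$ is a solution by examining the monodromy of a Bessel connection (Proposition~\ref{bessel}).

Some of these ideas have a history. The link between trivial monodromy and Darboux transformations is due to Duistermaat and Gr\"unbaum \cite{DG}, and it was applied to Painlev\'e systems by Veselov \cite{Ve} and in \cite{GGM}. Our second step adapts an argument of Mukhin and Varchenko \cite{MV2}, who combined a quadratic relation with a reduction to the dominant chamber in their study of critical points of master functions. The relation between such critical points and the modified KdV hierarchy was developed by Varchenko and Wright \cite{VW}.

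\section{Affine Miura opers and Painlev\'e systems}

\subsection{Notation and Lie-theoretic background}\label{notation}

We use the principal realization of affine Lie algebras; see \cite[Chapters 8 and 14]{Kac} and \cite{KKLW}. Let $\fg$ be a simple complex Lie algebra with Killing form $(\,,\,)$, and let $G$ be the simply connected group with Lie algebra $\fg$. Fix a diagram automorphism, possibly trivial. It determines generators $e_i,f_i,\cha_i$, $0\le i\le r$, of $\fg$. The $\cha_i$'s span a toral subalgebra $\fh$, and
\[
[e_i,f_j]=\delta_{ij}\cha_i,\qquad [c,e_i]=\alpha_i(c)e_i,\qquad [c,f_i]=-\alpha_i(c)f_i\qquad(c\in\fh),
\]
where $(\alpha_j(\cha_i))$ is an affine Cartan matrix. Every affine Cartan matrix arises in this way. The $\alpha_i$'s span $\fh^*$ and satisfy a single linear relation, whose coefficients are positive; the same is true of the $\cha_i$'s in $\fh$. The Killing form is positive definite on the real span of the $\cha_i$'s, and
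\[
(\cha_i,c)=d_i\alpha_i(c),\qquad d_i=\tfrac12(\cha_i,\cha_i)>0.
\]

Let $\sigma$ be the Coxeter automorphism, $m$ its order, and $\omega=e^{2\pi\sqrt{-1}/m}$, so that $\sigma(e_i)=\omega e_i$. Write $\fg_j$ for the $\omega^j$-eigenspace of $\sigma$. Then $\fg_0=\fh$, and the $e_i$'s form a basis of $\fg_1$. We set
\[
\ghat=\bigoplus_{j\in\Z}\fg_j\zeta^j,\qquad D=\zeta\partial_\zeta,\qquad E=\sum_{i=0}^re_i,\qquad \Lambda=\zeta E.
\]
The element $E$ is regular semisimple. Its centralizer $\fs$ is a $\sigma$-stable Cartan subalgebra of $\fg$. If $\fs_j=\fs\cap\fg_j$, then $\fs_0=0$ and $\fs_1=\C E$. The tables of exponents show that $\fs_2\neq0$ only in type $A_r^{(1)}$ with $r\ge2$.

The generators may be numbered so that $e_1+\dots+e_r$ is a principal nilpotent element of $\fg$, while $e_0$ and $\fh$ lie in the opposite Borel subalgebra. By a theorem of Kostant \cite{Ko}, it follows that
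\begin{equation}\label{kostant}
\text{$\xi E+Z$ has abelian centralizer for all $\xi\in\C^\times$ and $Z\in\fh$.}
\end{equation}

The affine Weyl group $W$ acts on $\fh$ by
\[
s_i\cdot a=a-\kappa_i(a)\cha_i,\qquad \kappa_i(a)=1+\alpha_i(a).
\]
This is its usual action on $D+\fh$. We call $a$ \emph{dominant} if $\operatorname{Re}\kappa_i(a)\ge0$ for all $i$. This says that the real part of $a$ lies in the closed fundamental alcove, so every orbit contains a dominant element. Note that $0$ is an interior point of the alcove.

We write both the adjoint action and the gauge action as conjugation. A prime denotes $\partial_x$.

\subsection{Dressing}

Let $\cK$ be a differential field of functions of $x$ containing $\C(x)$; for our purposes, one may take $\cK=\C(x)$. An \emph{affine Miura oper} is an operator
\[
\cL=\partial_x+\Lambda+u,\qquad u\in\fh\otimes\cK.
\]
We give the $l$th derivative of $u$ the weight $l+1$.

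\begin{Lem}[{\cite[\S6]{DS}}]\label{dress}
There are formal series
\[
U=\exp\Big(\sum_{n\ge1}U_n\zeta^{-n}\Big),\qquad H=\sum_{n\ge1}H_n\zeta^{-n},
\]
with $U_n\in\fg_{-n}\otimes\cK$ and $H_n\in\fs_{-n}\otimes\cK$, such that
\begin{equation}\label{dressing}
\cL=U(\partial_x+\Lambda+H)U^{-1}.
\end{equation}
The series $U$ is unique up to right multiplication by the exponential of an $\fs$-valued series. One may take $U_n$ and $H_n$ to be homogeneous differential polynomials in $u$ of weights $n$ and $n+1$ respectively.
\end{Lem}

The coefficients are found recursively from the decomposition $\fg=\fs\oplus[E,\fg]$. Unless we say otherwise, $U$ is the homogeneous choice. By looking at the top term of the $[E,\fg]$-component of a Laurent series $X$ in $\zeta^{-1}$, one also sees that
\begin{equation}\label{svalued}
\text{if $[\partial_x+\Lambda+H,X]$ is $\fs$-valued, then so is $X$.}
\end{equation}

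\subsection{The Painlev\'e system and its Lax pair}

For the rest of the paper, we fix a finite sum
\[
T=\sum_{j\ge2}t_j\zeta^j,\qquad t_j\in\fs_j.
\]
The series $R=UTU^{-1}$ does not depend on the choice of $U$, and it commutes with $\cL$. We write $R_0$ for its constant term and $R_{\ge0}$ for its polynomial part in $\zeta$. The contribution of $t_j$ to $R_0$ is a homogeneous differential polynomial of weight $j$.

\begin{Def}
For $a\in\fh$, the \emph{Painlev\'e system} $\PP(T,a)$ is the equation $xu+R_0=a$.
\end{Def}

\begin{Prop}\label{lax}
Let $U$ and $H$ be any series satisfying \eqref{dressing}. Then $u$ solves $\PP(T,a)$ if and only if there is a series
\begin{equation}\label{S}
S=T+x\Lambda+\sum_{n\ge1}S_n\zeta^{-n},\qquad S_n\in\fs_{-n}\otimes\cK,\quad S_n'=-nH_n,
\end{equation}
such that $\cP=U(D+S)U^{-1}$ is the sum of $D+a$ and a polynomial in $\zeta$ without constant term. In this case, $[\cL,\cP]=0$ and
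\begin{equation}\label{P}
\cP=D+x(\Lambda+u)+R_{\ge0}.
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{dressing}, the polynomial part of $U\Lambda U^{-1}$ is $\Lambda+u$. Hence, whatever the $S_n$'s are, $U(D+S)U^{-1}$ agrees with the right-hand side of \eqref{P} up to negative powers of $\zeta$. This proves that the condition is sufficient.

Conversely, let $u$ be a solution, and define $\cP$ by \eqref{P}. The commutator $[\cL,R_{\ge0}]=-[\cL,R-R_{\ge0}]$ has neither negative nor positive powers of $\zeta$, so it equals $R_0'$. We also have $[\cL,D+x(\Lambda+u)]=(xu)'$, and therefore $[\cL,\cP]=0$. Write $U^{-1}\cP U=D+S$. Then $S-T-x\Lambda$ involves only negative powers of $\zeta$, and
\[
[\partial_x+\Lambda+H,S]=D(\Lambda+H).
\]
By \eqref{svalued}, $S$ is $\fs$-valued, and this equation reduces to $S_n'=-nH_n$.
\end{proof}

\subsection{Seed solutions}

Let $\fl\subset\fg$ be the common centralizer of the $t_j$'s. It is a $\sigma$-stable Levi subalgebra containing $\fs$. We set $\fh^T=\fh\cap\fl$, and we call $T$ \emph{regular} if $\fl=\fs$.

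\begin{Lem}\label{seed}
If $c\in\fh^T$, then $u=c/x$ solves $\PP(T,c)$.
\end{Lem}

\begin{proof}
Since $u$ takes values in $\fl=\fs\oplus[E,\fl]$, the recursion of Lemma~\ref{dress} can be carried out in $\fl$. The resulting $U$ commutes with $T$, so $R=T$ and $R_0=0$.
\end{proof}

\begin{Rem}\label{dimension}
Since the eigenvector $E$ is regular, $\sigma$ permutes the roots of $(\fg,\fs)$ in orbits of size $m$. Each orbit contributes one dimension to $\fg_0$, so
\[
\dim\fh^T=(\dim\fl-\dim\fs)/m.
\]
In particular, $T$ is regular if and only if $\fh^T=0$. This holds whenever $t_j\ne0$ for some $j$ prime to $m$, because $\fs_j$ is then Galois conjugate to $\C E$ for the rational structure given by the coroots.
\end{Rem}

\section{$\mathfrak{sl}(2)$ and the second Painlev\'e equation}

We pause to see what these definitions give in type $A_1^{(1)}$. Let $e,f,\cha$ be the standard basis of $\mathfrak{sl}(2)$, so that $E=e+f$ and $u=v\cha$. Take $T=-4E\zeta^3$. Solving $[\cL,R]=0$ term by term gives
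\[
-\tfrac14R=E\zeta^3+v\cha\zeta^2+\tfrac12\big(v'(e-f)-v^2E\big)\zeta+\big(\tfrac14v''-\tfrac12v^3\big)\cha+\cdots.
\]
Thus, for $a\in\C$, the system $\PP(T,a\cha)$ is precisely \eqref{PII}. Here $\fh^T=0$ and $W\cdot0=\Z\cha$, so \eqref{criterion} is the classical condition $a\in\Z$.

\section{Singularities of rational solutions}

Throughout this section, $u$ is a rational solution of $\PP(T,a)$. The functions $U_n$, $H_n$, and $S_n$ are then rational as well.

\subsection{The order of the poles}

\begin{Def}
We call $T$ \emph{quadratic} if $t_2\ne0$ and $T-t_2\zeta^2$ is not regular.
\end{Def}

This can only happen in type $A_r^{(1)}$ with $r\ge2$.

\begin{Thm}\label{simple}
All poles of $u$ in $\C$ are simple. Moreover, either $u$ vanishes at infinity, or $T$ is quadratic and $u$ grows linearly.
\end{Thm}

First, note that $u$ cannot have a finite nonzero limit at infinity, since $R_0$ would then be bounded while $xu$ is not. We treat the remaining possibilities together. At a point $x_0\in\C$, put $y=x-x_0$ and $\eps=y$. At infinity, put $x_0=0$, $y=x$, and $\eps=1/y$. Suppose that
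\begin{equation}\label{growth}
u=y^k(Z+O(\eps)),\qquad 0\ne Z\in\fh,
\end{equation}
where $k\le-2$ at a finite point and $k\ge1$ at infinity. In both cases, $y^k$ and $y^{k+1}$ have poles at $\eps=0$, and $(k+1)/k>0$.

We substitute $\zeta=y^k\xi$ and expand in powers of $\eps$ with coefficients in $\fg((\xi^{-1}))$. Such an expansion will be called \emph{finite} if each of its coefficients lies in $\fg[\xi^{\pm1}]$. In the new variables, $D=\xi\partial_\xi$ and
\[
y^{-k}\cL=\delta+A+O(\eps),\qquad A=\xi E+Z,\qquad \delta=y^{-k-1}(y\partial_y-kD).
\]
The error term is finite, and $\delta$ raises the order in $\eps$.

A homogeneous differential polynomial of weight $n$ in $u$ has the form $y^{kn}(b+O(\eps))$, where $b$ is its value on the constant function $Z$. Hence $U$ becomes a power series in $\eps$, say with constant term $\bar U$, and $H_n=y^{k(n+1)}(\lambda_n+O(\eps))$ for some $\lambda_n\in\fs$. Equation \eqref{dressing} gives
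\[
A=\bar U\lambda\bar U^{-1},\qquad \lambda=\xi E+\sum_{n\ge1}\lambda_n\xi^{-n}.
\]

\begin{Lem}\label{finite}
Let $t\in\fs$. If $B=\bar Ut\bar U^{-1}$ lies in $\fg[\xi^{\pm1}]$, then $Q=UtU^{-1}$ is finite.
\end{Lem}

\begin{proof}
The operator $\ad B$ has the same minimal polynomial as $\ad t$. Thus $\fg[\xi^{\pm1}]=\ker(\ad B)\oplus\im(\ad B)$, and the summands are the sections of two vector bundles on $\C^\times$. They are preserved by $\ad A$, since $[A,B]=0$. For each $\xi\in\C^\times$, the centralizer of $A(\xi)$ is abelian by \eqref{kostant} and contains $B(\xi)$, so it is contained in $\ker(\ad B(\xi))$. It follows that $\ad A$ is invertible on $\im(\ad B)$ over $\C[\xi^{\pm1}]$.

We now apply successive gauge transformations to $\cL$ and $Q$. Suppose that $Q=B+\eps^nC+O(\eps^{n+1})$ with $n\ge1$. Since $Q$ lies in the adjoint orbit of $t$, the coefficient $C$ is tangent to this orbit, i.e., $C\in[B,\fg((\xi^{-1}))]$. The coefficient of $\eps^n$ in the equation $[y^{-k}\cL,Q]=0$ shows that $[A,C]\in\fg[\xi^{\pm1}]$. By the previous paragraph, $C=[B,X]$ with $X\in\fg[\xi^{\pm1}]$. Conjugation by $\exp(\eps^nX)$ removes $C$. It also keeps $y^{-k}\cL$ in the form $\delta+A+O(\eps)$ with finite error term.

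The product of these transformations converges $\eps$-adically. The original $Q$ is therefore conjugate to $B$ by an element of $G(\C[\xi^{\pm1}][[\eps]])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Assume \eqref{growth}. Integrating $S_n'=-nH_n$, we obtain
\[
S_n=y^{k(n+1)+1}(\phi_n+O(\eps)),\qquad \phi_n=-\frac{n\lambda_n}{k(n+1)+1}.
\]
The constant of integration is absorbed in the error term because $y^{k(n+1)+1}$ has a pole. The series $\phi=\xi E+\sum_n\phi_n\xi^{-n}$ satisfies
\begin{equation}\label{ode}
(k+1)\phi-kD\phi=D\lambda.
\end{equation}
Put $\Phi=\bar U\phi\bar U^{-1}$, $t_1=x_0E$, and $Q_j=Ut_jU^{-1}$. Proposition~\ref{lax} gives
\begin{equation}\label{expansion}
\cP-D=USU^{-1}-(DU)U^{-1}=\sum_{j\ge1}y^{kj}\xi^jQ_j+y^{k+1}(\Phi+O(\eps)).
\end{equation}
The left-hand side is a polynomial in $\zeta$, so it is finite.

The order of the pole of $y^{kj}$ increases strictly with $j$. If $t_j\neq0$, it exceeds that of $y^{k+1}$, except when we are at infinity, $k=1$, and $j=2$. Suppose first that this exception does not occur. For the largest $j$ with $t_j\ne0$, the leading coefficient of \eqref{expansion} is $\xi^j\bar Ut_j\bar U^{-1}$. By Lemma~\ref{finite}, $Q_j$ is finite, and we may move its term to the left-hand side. After doing this for all $j$ in decreasing order, we conclude that $\Phi\in\fg[\xi^{\pm1}]$.

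For any invariant polynomial $F$ on $\fg$, we now have $F(\lambda)=F(A)\in\C[\xi]$ and $F(\phi)=F(\Phi)\in\C[\xi^{\pm1}]$. Thus, the coordinates of $\lambda$ are integral over $\C[\xi]$, and those of $\phi$ are algebraic over $\C(\xi)$. Embed the field that they generate over $\C(\xi)$ into the field of Puiseux series at $\xi=0$. This embedding commutes with $D$, so \eqref{ode} continues to hold. The expansion of $\lambda$ has no negative powers of $\xi$. Since $k+1-k\nu\ne0$ for $\nu<0$, equation \eqref{ode} shows that the same is true of $\phi$.

Let $F$ be homogeneous of positive degree. The Laurent polynomial $F(A-\Phi)=F(\lambda-\phi)$ is then regular at $0$ and vanishes at $\infty$, so it is zero. Since $\lambda-\phi$ is $\fs$-valued, we get $\lambda=\phi$. This means that $(k+1)(n+1)\lambda_n=0$ for all $n$, so $\lambda=\xi E$. Setting $\xi=0$ in $F(\xi E+Z)=F(\xi E)$, we see that the semisimple element $Z$ is nilpotent. This contradicts $Z\neq0$.

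It remains to consider the case where we are at infinity, $k=1$, and $t_2\ne0$. The argument above still shows that $Q_j$ is finite for $j\ge3$. If $T$ is not quadratic, then some linear combination $t$ of the $t_j$'s with $j\ge3$ is regular, and $B=\bar Ut\bar U^{-1}\in\fg[\xi^{\pm1}]$. Hence $dF_t(\lambda)=dF_B(A)\in\C[\xi^{\pm1}]$ for every invariant $F$. The differentials $dF_t$ span $\fs^*$, so $\lambda$ is a Laurent polynomial. Being integral over $\C[\xi]$, it is a polynomial. Thus $\lambda=\xi E$, and we reach the same contradiction.
\end{proof}

\subsection{The residues away from the origin}

\begin{Prop}\label{residue}
If $p\in\C^\times$ is a pole of $u$, then its residue $c$ lies in $W\cdot0$.
\end{Prop}

\begin{proof}
Fix a faithful representation of $G$ in which $\fs$ is diagonal. For small $\eta>0$, let $M_\eta(\zeta)\in G$ be the monodromy of $\cL$ along the circle $|x-p|=\eta$, based at $x_1=p+\eta$. It is an entire function of $\zeta$, and Gronwall's inequality gives
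\begin{equation}\label{gronwall}
\|M_\eta(\zeta)\|\le C_\eta\exp(2\pi\eta\|E\|\,|\zeta|).
\end{equation}
We claim that $M_\eta$ is constant when $\eta$ is small.

The coefficients of $\cP$ are single-valued and $[\cL,\cP]=0$, so $M_\eta$ commutes with $\cP|_{x=x_1}$. By Proposition~\ref{lax}, this operator is formally equivalent at $\zeta=\infty$ to $D+T+x_1\Lambda$, by a gauge transformation of the form $1+O(\zeta^{-1})$. (The terms $S_n\zeta^{-n}$ are removed by a diagonal transformation.) Along any ray, the formal equivalence is the asymptotic expansion of an analytic one, $Y(\zeta)$, with $Y\to1$; this is the Hukuhara--Turrittin theorem \cite{W}. The entries of $Y^{-1}M_\eta Y$ are then constant multiples of $e^{-\chi_\gamma(\zeta)}$, where $\gamma$ is a difference of two weights and
\[
\chi_\gamma(\zeta)=\sum_{j\ge2}\gamma(t_j)\frac{\zeta^j}{j}+x_1\gamma(E)\zeta.
\]

Choose three rays that divide the plane into sectors of angle less than $\pi$, and on which the leading term of every nonzero $\chi_\gamma$, computed with $x_1=p$, has nonzero real part. Since $p\ne0$, the degrees of the $\chi_\gamma$'s do not change when $x_1$ is close to $p$. Hence, for small $\eta$, each $e^{-\chi_\gamma}$ is either bounded on a given ray or grows faster than \eqref{gronwall} allows. It follows that $M_\eta$ is bounded on the three rays. By the Phragm\'en--Lindel\"of principle and Liouville's theorem, it is constant, as claimed.

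Now substitute $x=p+\eta y$, replace $\zeta$ by $\zeta/\eta$, and let $\eta\to0$. We find that the monodromy of
\[
\cL_c=\partial_y+\Lambda+c/y
\]
along the unit circle does not depend on $\zeta$. Differentiating it at $\zeta=0$ gives $\sum_i\big(\oint y^{\alpha_i(c)}dy\big)e_i=0$, and so
\begin{equation}\label{integral}
\alpha_i(c)\in\Z\smallsetminus\{-1\}\qquad\text{for all $i$.}
\end{equation}
In particular, the monodromy $\exp(-2\pi\sqrt{-1}\,c)$ is central.

Conjugation by $\exp(\kappa_i(c)f_i/(y\zeta))$ takes $\cL_c$ to $\cL_{s_i\cdot c}$; see \eqref{gauge} below. This transformation is single-valued, so every $\cL_{w\cdot c}$ has the same central monodromy. Thus \eqref{integral} holds on the whole orbit $W\cdot c$. If $w\cdot c$ is dominant, we get $\alpha_i(w\cdot c)\ge0$ for all $i$. Since a positive combination of the $\alpha_i$'s vanishes, $w\cdot c=0$.
\end{proof}

\subsection{A quadratic relation}

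\begin{Prop}\label{quadratic}
Suppose that $u$ vanishes at infinity, so that $u=\sum_pc_p/(x-p)$. Then
\[
\sum_pc_p=a\qquad\text{and}\qquad\sum_p(c_p,c_p)=(a,a).
\]
\end{Prop}

\begin{proof}
Since $R_0$ vanishes at infinity, the first identity follows from $xu+R_0=a$. The coefficients of $\zeta^0$ and $\zeta^{-1}$ in \eqref{dressing} are
\[
u=[U_1,E],\qquad 0=H_1-U_1'+[U_2,E]+\tfrac12[U_1,u].
\]
Pairing the second equation with $E$ and using \eqref{S}, we obtain
\[
(u,u)=2(H_1-U_1',E)=-2(S_1+U_1,E)'.
\]
Thus $(u,u)$ has no residues, so the residue of $x(u,u)$ at $p$ is $(c_p,c_p)$. At infinity, $x(u,u)=(a,a)/x+O(x^{-2})$. The second identity now follows from the residue theorem.
\end{proof}

\section{B\"acklund transformations}

\subsection{Simple B\"acklund transformations}

The following transformations are well known; see \cite{NY1,LWZ}, and \cite{MV1,BSZ} for the corresponding gauge transformations of Miura opers. We include the computation because we must know that they are defined on every solution.

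Let $u$ solve $\PP(T,a)$, and write the coefficient of $\zeta$ in $\cP$ as $\sum_i\varphi_ie_i$. The coefficient of $\zeta$ in $[\cL,\cP]=0$ gives
\begin{equation}\label{phi}
\varphi_i'+\alpha_i(u)\varphi_i=\kappa_i(a).
\end{equation}
If $\kappa_i(a)\ne0$, then $\varphi_i$ is not identically zero, and we set $\mu_i=\kappa_i(a)/\varphi_i$. If $\kappa_i(a)=0$, we set $\mu_i=0$.

\begin{Prop}\label{backlund}
The map $u\mapsto u-\mu_i\cha_i$ is a bijection from the rational solutions of $\PP(T,a)$ to those of $\PP(T,s_i\cdot a)$. It restricts to a bijection between the solutions vanishing at infinity.
\end{Prop}

\begin{proof}
We may assume that $\kappa_i(a)\ne0$. For any function $\mu$ and $g=\exp(\mu\zeta^{-1}f_i)$, we have
\begin{equation}\label{gauge}
g\cL g^{-1}=\partial_x+\Lambda+u-\mu\cha_i-\big(\mu'+\mu^2-\alpha_i(u)\mu\big)\zeta^{-1}f_i.
\end{equation}
Take $\mu=\mu_i$. By \eqref{phi}, it satisfies the Riccati equation
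\begin{equation}\label{riccati}
\mu_i'+\mu_i^2=\alpha_i(u)\mu_i.
\end{equation}
Thus $g\cL g^{-1}$ is the Miura oper of $u-\mu_i\cha_i$, and it is dressed by $gU$ with the same $H$.

Write $\cP=D+a+\varphi_i\zeta e_i+N$. Here, $N$ lies in the sum of the positive root spaces of $\ghat$ other than $\C\zeta e_i$, and this sum is stable under conjugation by $g$. Moreover,
\[
g(D+a+\varphi_i\zeta e_i)g^{-1}=D+s_i\cdot a+\varphi_i\zeta e_i.
\]
Proposition~\ref{lax}, applied to $gU$ and the same $S$, shows that $u-\mu_i\cha_i$ solves $\PP(T,s_i\cdot a)$. The function $\varphi_i$ is unchanged while $\kappa_i$ changes sign, so applying the transformation twice returns $u$. Finally, if $u$ vanishes at infinity, then $\varphi_i=x+O(1/x)$ by \eqref{P}, so $\mu_i$ vanishes there too.
\end{proof}

\subsection{Reduction to the fundamental alcove}

\begin{Lem}\label{n}
For each $c\in W\cdot0$, there are unique numbers $n_i(c)$ such that
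\[
c=-\sum_in_i(c)\cha_i,\qquad (c,c)=2\sum_id_in_i(c).
\]
They are nonnegative integers, and $n_j(s_i\cdot c)=n_j(c)+\delta_{ij}\kappa_i(c)$.
\end{Lem}

\begin{proof}
Uniqueness holds because the only relation among the $\cha_i$'s has positive coefficients. Existence and the recursion follow from $n_i(0)=0$ and the identity $(s_i\cdot c,s_i\cdot c)=(c,c)+2d_i\kappa_i(c)$. If $s_iw$ is longer than $w$, then $\kappa_i(w\cdot0)$ is a positive integer. The remaining assertion follows by induction on the length.
\end{proof}

\begin{Prop}\label{dominant}
If $a$ is dominant and $u$ is a rational solution of $\PP(T,a)$ vanishing at infinity, then $u=a/x$.
\end{Prop}

\begin{proof}
By Theorem~\ref{simple} and Proposition~\ref{residue}, $u=\sum_pc_p/(x-p)$ with $c_p\in W\cdot0$ for $p\ne0$. Put $N_i=\sum_{p\ne0}n_i(c_p)$ and $\beta=\sum_iN_i\cha_i$. Proposition~\ref{quadratic} gives $c_0=a+\beta$ and
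\begin{equation}\label{norm}
0=(\beta,\beta)+2(a,\beta)+2\sum_id_iN_i=(\beta,\beta)+2\sum_id_iN_i\kappa_i(a).
\end{equation}
Every term on the right has nonnegative real part, so $\beta=0$. The first equality in \eqref{norm} then gives $\sum_id_iN_i=0$. Hence $n_i(c_p)=0$ for all $i$ and all $p\ne0$, and $u$ has no poles other than $0$.
\end{proof}

\subsection{Bessel connections}

We now determine when $a/x$ can be a solution. For $c\in\fh$, write $\omega^c=\exp(2\pi\sqrt{-1}\,c/m)\in G$. We work in the group $G\rtimes\langle\sigma\rangle$.

\begin{Lem}\label{classes}
If $\omega^a\sigma$ and $\omega^c\sigma$ are conjugate under $G$, then $a\in W\cdot c$.
\end{Lem}

\begin{proof}
Suppose that $g\omega^a\sigma g^{-1}=\omega^c\sigma$, and put $\gamma(\zeta)=\zeta^{-c}g\zeta^a$. Then $\gamma(\omega\zeta)=\sigma(\gamma(\zeta))$. In particular, $\gamma$ is single-valued, and since it has moderate growth, it is a Laurent polynomial. It is thus an element of the twisted loop group, and $\gamma(D+a)\gamma^{-1}=D+c$.

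Because $G$ is simply connected, the twisted loop group is the union of the double cosets $IwI$, $w\in W$, where $I$ is the Iwahori subgroup of loops regular at $\zeta=0$ \cite{PR}. Write $\gamma=b_1wb_2$ with $b_1,b_2\in I$, so that
\[
w\,b_2(D+a)b_2^{-1}\,w^{-1}=b_1^{-1}(D+c)b_1.
\]
Conjugation by $I$ only adds positive powers of $\zeta$ to an element of $D+\fh$, while $w$ permutes the root spaces of $\ghat$. Comparing the components in $D+\fh$ gives $w\cdot a=c$.
\end{proof}

\begin{Prop}\label{bessel}
If $a/x$ solves $\PP(T,a)$, then $a\in W\cdot\fh^T$.
\end{Prop}

\begin{proof}
For $u=a/x$, the series $U$ and $Q_j=Ut_jU^{-1}$ depend only on $z=x\zeta$. The constant term of $\zeta^jQ_j$ is a multiple of $x^{-j}$, so the equation $R_0=0$ forces each of these constant terms to vanish. As in the proof of Proposition~\ref{lax}, the polynomial part of $\zeta^jQ_j$ then commutes with $\cL$, and so does the remaining part $X$. By \eqref{svalued}, $U^{-1}XU$ is $\fs$-valued, and hence independent of $x$. But its coefficient of $\zeta^{-n}$ is a multiple of $x^{-j-n}$, so $X=0$.

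Thus $Q_j$ is a polynomial in $z^{-1}$. It satisfies
\begin{equation}\label{horizontal}
[z\partial_z+a+zE,Q_j]=0,\qquad \omega^jQ_j(\omega z)=\sigma(Q_j(z)).
\end{equation}
The tuple $(Q_j)$ is formally conjugate to $(t_j)$, so all of its values lie in the closure of the $G$-orbit of $(t_j)$. Its value at infinity is $(t_j)$, and an orbit is open in its closure. Hence $(Q_j(z))$ lies in this orbit for large $z$. We can therefore choose a multivalued $G$-valued solution $\Psi$ of
\[
z\partial_z\Psi+(a+zE)\Psi=0
\]
for which $Q_j=\Psi t_j\Psi^{-1}$ for all $j$.

The functions $\Psi(\omega z)$ and $\sigma\Psi(z)$ satisfy the same equation, so
\[
M=\Psi(\omega z)^{-1}\sigma\Psi(z)
\]
is a constant element of the coset $G\sigma$. By \eqref{horizontal}, $Mt_jM^{-1}=\omega^jt_j=\sigma(t_j)$. In other words, $M\in L\sigma$, where $L$ is the connected Levi subgroup with Lie algebra $\fl$. The semisimple part $M_s$ also lies in $L\sigma$. Every semisimple element of this coset is conjugate to an element of the form $g\sigma$, with $g$ in a fixed maximal torus of the identity component of $L^\sigma$; see \cite[\S1.14]{Lu}. This identity component is the torus with Lie algebra $\fh^T$. Hence $M_s$ is $G$-conjugate to $\omega^c\sigma$ for some $c\in\fh^T$.

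On the other hand, rescaling $z$ shows that the conjugacy class of $M$ is unchanged when $E$ is replaced by $\eta E$ with $\eta\ne0$. At $\eta=0$, we may take $\Psi=z^{-a}$, and we obtain $\omega^a\sigma$. This semisimple element therefore lies in the closure of the class of $M$, so it is conjugate to $M_s$. We conclude by Lemma~\ref{classes}.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{main}
Let $\ghat$ be any affine Lie algebra, let $T=\sum_{j\ge2}t_j\zeta^j$ with $t_j\in\fs_j$ be a finite sum, and let $a\in\fh$.
\begin{enumerate}
\item The system $\PP(T,a)$ has a rational solution vanishing at infinity if and only if $a\in W\cdot\fh^T$.
\item This solution is unique. If $a=w\cdot c$ with $c\in\fh^T$, it is obtained from $c/x$ by B\"acklund transformations along any word for $w$.
\item Unless $T$ is quadratic, there are no other rational solutions. In particular, there are none if $\ghat$ is not of type $A_r^{(1)}$ or if $t_2=0$.
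\end{enumerate}
\end{Thm}

\begin{proof}
If $a=w\cdot c$ with $c\in\fh^T$, then Lemma~\ref{seed} and Proposition~\ref{backlund} produce a rational solution vanishing at infinity.

For the converse and for uniqueness, Proposition~\ref{backlund} allows us to assume that $a$ is dominant. By Proposition~\ref{dominant}, the only possible solution is then $a/x$. If it is a solution, then $a\in W\cdot\fh^T$ by Proposition~\ref{bessel}. The last statement follows from Theorem~\ref{simple}.
\end{proof}

\begin{Cor}\label{regcor}
Suppose that $T$ is regular and not quadratic. Then $\PP(T,a)$ has a rational solution if and only if $a\in W\cdot0$, and in this case it has exactly one. These hypotheses hold for every $T\ne0$ in types
\[
A_1^{(1)},\quad G_2^{(1)},\quad F_4^{(1)},\quad E_8^{(1)},\quad A_2^{(2)},\quad D_4^{(3)},\quad E_6^{(2)}.
\]
\end{Cor}

\begin{proof}
In the listed types, all exponents are prime to $m$. Now apply Remark~\ref{dimension} and Theorem~\ref{main}.
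\end{proof}

\begin{Rem}
In type $A_{N-1}^{(1)}$, the element $E$ is a cyclic permutation matrix, and $t_j$ is a multiple of $E^j$. Let $g$ be the greatest common divisor of $N$ and the indices $j$ with $t_j\ne0$. Then $\fh^T$ consists of the traceless diagonal matrices whose entries have period $g$, so it has dimension $g-1$. Write
\[
a+\diag\big(\tfrac{N-1}2,\tfrac{N-3}2,\dots,\tfrac{1-N}2\big)=\diag(b_1,\dots,b_N).
\]
The group $W$ acts on the $b_l$'s by permutations and by adding multiples of $N$ with sum zero. Thus \eqref{criterion} says that the multiset of the $b_l$'s modulo $N$ is invariant under translation by $g$. For $N=4$ and $T$ of degree two, these are the parameters of the solutions of the fifth Painlev\'e equation given by the Umemura polynomials \cite{NY2}.
\end{Rem}

\subsection{Wronskian relations}

We conclude by making the solutions explicit when $T$ is regular. For $w\in W$, let $u_w$ be the rational solution of $\PP(T,w\cdot0)$ that vanishes at infinity.

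\begin{Prop}\label{wronskian}
There are monic polynomials $q_i^w$ of degree $n_i(w\cdot0)$ such that
\[
u_w=-\sum_{i=0}^r(\log q_i^w)'\,\cha_i.
\]
They satisfy $q_i^1=1$, $q_j^{s_iw}=q_j^w$ for $j\ne i$, and
\begin{equation}\label{qq}
q_i^w\,(q_i^{s_iw})'-(q_i^w)'\,q_i^{s_iw}=\kappa_i(w\cdot0)\prod_{j\ne i}(q_j^w)^{-\alpha_i(\cha_j)}.
\end{equation}
\end{Prop}

\begin{proof}
Let $u_w=\sum_pc_p/(x-p)$ and $\kappa=\kappa_i(w\cdot0)$, which is a nonzero integer. By \eqref{riccati}, $\mu_i$ has only simple poles, and its residue at $p$ is $0$ or $\kappa_i(c_p)$. Thus the B\"acklund transformation replaces each $c_p$ by $c_p$ or $s_i\cdot c_p$. Starting from $u_1=0$, we see that all residues, including the one at $0$, lie in $W\cdot0$.

Set $q_i^w=\prod_p(x-p)^{n_i(c_p)}$. Lemma~\ref{n} gives the formula for $u_w$ and the equality $q_j^{s_iw}=q_j^w$ for $j\ne i$. Since $\mu_i\sim\kappa/x$ at infinity, it also gives
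\[
\mu_i=\big(\log(q_i^{s_iw}/q_i^w)\big)',\qquad \deg q_i^{s_iw}=\deg q_i^w+\kappa.
\]
The formula for the degrees follows by induction. Dividing \eqref{riccati} by $\mu_i$ and integrating, we find that $\mu_iq_i^{s_iw}/q_i^w$ is a constant multiple of $\prod_j(q_j^w)^{-\alpha_i(\cha_j)}$. This is \eqref{qq} up to a constant, which is fixed by the leading coefficients.
\end{proof}

\begin{Rem}
For the second Painlev\'e equation, the $q_i^w$'s are the Yablonskii--Vorob'ev polynomials. In general, \eqref{qq} is the affine form of the Wronskian relations of \cite{MV1}, called the $qq$-system in \cite{BSZ}. These relations determine $q_i^{s_iw}$ only up to adding a multiple of $q_i^w$. The flow $T$ removes this ambiguity through the formula $\mu_i=\kappa/\varphi_i$.
\end{Rem}

\end{document}
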